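# Connectivity $(3+o(1))k$ is the threshold for $k$-linkage in semicomplete digraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every $(3+o(1))k$-strong semicomplete digraph, and in particular every such tournament, is $k$-linked. No degree condition is assumed. The best previous constant was $22$, and the constant $3$ is optimal for semicomplete digraphs. We also prove that connectivity $(2+\varepsilon)k$ suffices when the minimum out-degree is at least $K(\varepsilon)k$. This is the asymptotic form of a conjecture of Girão, Popielarz and Snyder whose exact form is false.

## 1. Introduction

A digraph is *semicomplete* if every two vertices are joined by at least one arc, and a *tournament* if they are joined by exactly one. It is *$m$-strong* if it has more than $m$ vertices and remains strongly connected after deleting any set of fewer than $m$ vertices. For real $m$, this means $\lceil m\rceil$-strong. A digraph with at least $2k$ vertices is *$k$-linked* if, for all distinct vertices $x_1,\dots,x_k,y_1,\dots,y_k$, there are disjoint paths from $x_i$ to $y_i$, $i\in[k]$. Paths are directed, and disjoint means vertex-disjoint.

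Let $f(k)$ be the least $m$ such that every $m$-strong semicomplete digraph is $k$-linked. Define $f_{\rm tour}(k)\le f(k)$ in the same way for tournaments.

### Previous results

Thomassen [13] proved that $f_{\rm tour}(k)$ is finite, and Bang-Jensen [2] proved that $f(2)=5$. The upper bound for tournaments was reduced to $O(k\log k)$ by Kühn, Lapinskas, Osthus and Patel [7], to $452k$ by Pokrovskiy [12], to $40k-31$ by Meng, Rolek, Wang and Yu [9], and to $28k-13$ by Bang-Jensen and Johansen [3].

Zhou, Bang-Jensen and Yan [14] proved that every $3k$-strong semicomplete digraph with minimum out-degree at least $22k$ is $k$-linked. This gives $f(k)\le22k$, which is to our knowledge the best previous bound, even for tournaments. A construction of Girão, Popielarz and Snyder [4] gives $f_{\rm tour}(k)\ge 2.5k-O(1)$.

More is known when degrees are large. Girão, Popielarz and Snyder [4] proved that $(2k+1)$-strong tournaments with minimum out-degree at least a constant times $k^{31}$ are $k$-linked. They conjectured that linear out-degree suffices. Zhou and Yan showed that $2k+1$ cannot be replaced by $2k$ [15]. They also disproved the conjecture: at connectivity $2k+1$, quadratic out-degree is necessary, and $7k^2+36k$ suffices in all semicomplete digraphs [16].

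### New results

We determine $f(k)$ asymptotically.

**Theorem 1.** *For every $\varepsilon>0$ and all sufficiently large $k$, every $(3+\varepsilon)k$-strong semicomplete digraph is $k$-linked. Together with Proposition 4 below, this gives*
$$f(k)=(3+o(1))k .$$

The main ingredient is a rainbow version of Menger's theorem. An *$A$–$B$ path* starts in $A$ and ends in $B$, and may be a single vertex.

**Theorem 2.** *Let $\varepsilon>0$ and let $k$ be sufficiently large. Let $D$ be a $(1+\varepsilon)k$-strong semicomplete digraph with at least $(3+\varepsilon)k$ vertices. Let $A_1,B_1,\dots,A_k,B_k$ be arbitrary vertex sets, each of size at least $(1+\varepsilon)k$. Then there are disjoint paths $P_1,\dots,P_k$ such that $P_i$ is an $A_i$–$B_i$ path.*

The connectivity and the set sizes are asymptotically optimal, since $k$ is needed even when all the pairs $(A_i,B_i)$ are equal.

Theorem 2 also gives rooted subdivisions. If $H$ is a digraph with $h$ vertices and $k$ arcs, and $k$ is large, then every $(h+(1+\varepsilon)k)$-strong semicomplete digraph on at least $h+(3+\varepsilon)k$ vertices contains a subdivision of $H$ with any prescribed branch vertices. To see this, delete the branch vertices and apply the theorem to their neighbourhoods.

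Our tools also show that the conjecture from [4] is asymptotically true. Previously, linear out-degree was known to suffice at connectivity $3k$ [14].

**Theorem 3.** *For every $\varepsilon>0$ there is $K$ such that, for all $k$, every $(2+\varepsilon)k$-strong semicomplete digraph with minimum out-degree at least $Kk$ is $k$-linked.*

The constant $3$ in Theorem 1 is needed even for arbitrarily large digraphs.

**Proposition 4.** *For $k\ge2$ and $n\ge4k-1$, there is a $(3k-3)$-strong semicomplete digraph on $n$ vertices that is not $k$-linked.*

*Proof.* Take disjoint sets $X=\{x_1,\dots,x_k\}$, $Y=\{y_1,\dots,y_k\}$, $Z=\mathbb Z_{2k-1}$ and $W$, with $n$ vertices in total. Put $A_i=\{i,\dots,i+k-1\}\subseteq Z$ and $B_i=Z\setminus A_i$. From the complete digraph delete, for each $i$, the arcs from $x_i$ to $W\cup B_i\cup\{y_i\}$ and from $W\cup A_i$ to $y_i$. The result is semicomplete. In a linkage, the $i$th path would meet both $A_i$ and $B_i$. This is impossible because $|Z|<2k$.

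Suppose the vertices are partitioned into $L,S,R$, with $L,R$ nonempty and no arc from $L$ to $R$. Then $L\subseteq X$ or $R\subseteq Y$. Any $j\ge1$ of the sets $B_i$ cover at least $k+j-2$ vertices. So if $R\subseteq Y$, counting in-neighbours of $R$ in $X$, $Y$ and $Z$ gives
$$|S|\ge(k-1)+(k-|R|)+(k+|R|-2)=3k-3.$$
The case $L\subseteq X$ is the same, using the sets $A_i$. ∎

### Outline

For each $i$, Menger's theorem gives $k$ disjoint $A_i$–$B_i$ paths. Giving every path weight $1/k$ solves the problem fractionally. The difficulty in rounding this solution is that individual arcs may carry a lot of weight.

Suppose first that there are $O(k)$ vertices. The regularity lemma gives a subdigraph $T$ on which weight can be spread thinly. We add a minimal set $F$ of arcs that restores connectivity $k$, and prove that every component of $F$ has at most one cycle (Section 3). We can therefore cut $F$ into bounded pieces, round independently on the pieces, and join the results using a hypergraph matching theorem (Section 4). When there are fewer than about $3k$ non-terminal vertices, we also let paths run through other terminal pairs, and correct for this with a stationary distribution. Sections 5 and 6 reduce the general case to $O(k)$ vertices.

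## 2. Preliminaries and the deduction of Theorem 1

We assume throughout that $0<\varepsilon\le1$. We write $|D|$ for the number of vertices of $D$.

A *cut* is an ordered partition $(L,S,R)$ of the vertex set, with empty parts allowed. Its *order* is $|S|$. It is *proper* if $L$ and $R$ are nonempty. An arc *crosses* it if the arc goes from $L$ to $R$. A *separation* is a proper cut with no crossing arc. Thus a digraph with more than $m$ vertices is $m$-strong exactly when it has no separation of order less than $m$.

By Menger's theorem, an $m$-strong digraph has $m$ internally disjoint paths from any vertex to any other, and $m$ disjoint $A$–$B$ paths whenever $|A|,|B|\ge m$. In particular, every proper cut satisfies
$$|S|+\#\{\text{crossing arcs}\}\ge m. \tag{1}$$

For cuts $C_i=(L_i,S_i,R_i)$, $i=1,2$, define their *meet* and *join* by
$$C_\wedge=(L_1\cap L_2,\ S_\wedge,\ R_1\cup R_2),\qquad C_\vee=(L_1\cup L_2,\ S_\vee,\ R_1\cap R_2),$$
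where the middle parts consist of the remaining vertices. Every arc crossing $C_\wedge$ or $C_\vee$ crosses $C_1$ or $C_2$, and
$$|S_\wedge|+|S_\vee|=|S_1|+|S_2|. \tag{2}$$

A semicomplete digraph has at most $2s$ vertices of out-degree less than $s$, by counting the arcs among them. The same holds for in-degree.

We use two further published results. The first is a consequence of the degree form of the directed regularity lemma [1]; see [6, Section 3], with density parameter $2\xi$ and the exceptional set deleted.

**Regularity lemma.** *For every $\xi\in(0,1/2)$ there is $t_0$ such that every sufficiently large digraph $G_0$, on $N$ vertices, has a subdigraph $T$ with the following properties.*

- *$|T|\ge(1-\xi)N$, and each vertex of $T$ has lost at most $4\xi N$ of its out-neighbours and at most $4\xi N$ of its in-neighbours.*
- *$V(T)$ is partitioned into sets $V_1,\dots,V_t$ of equal size, where $t\le t_0$.*
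- *If $T$ has an arc from $V_i$ to $V_j$, then it has at least $\xi|P||Q|$ arcs from $P$ to $Q$ whenever $P\subseteq V_i$ and $Q\subseteq V_j$ each have more than $\xi|V_1|$ vertices.*

A *fractional matching* of a hypergraph is a nonnegative edge weighting with total weight at most $1$ at every vertex.

**Kahn's theorem** [5, Theorem 1.2]. *For all $r$ and $\eta>0$ there is $\delta>0$ with the following property. Suppose a hypergraph with edges of size at most $r$ has a fractional matching of total weight $w$ in which the edges containing any two given vertices have total weight less than $\delta$. Then it has a matching of size at least $(1-\eta)w$.*

An *instance* is a semicomplete digraph $D$ together with vertex sets $A_1,B_1,\dots,A_k,B_k$. It is *$m$-good* if $D$ is $m$-strong and all these sets have size at least $m$. It is *linkable* if there are disjoint $A_i$–$B_i$ paths, one for each $i\in[k]$.

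Let $D^+$ be obtained from $D$ by adding vertices $z_1,\dots,z_k$ and, for each $j$, all arcs from $z_j$ to $A_j$ and from $B_j$ to $z_j$.

**Proposition 5.** *Fix $\varepsilon>0$ and $K\ge1$, and let $k$ be sufficiently large. A $(1+\varepsilon)k$-good instance with $|D|\le Kk$ is linkable if either*

*(a) $|D|\ge(3+\varepsilon)k$, or*

*(b) every vertex of $D$ has in-degree and out-degree at least $|D|/3+(1+\varepsilon)k$ in $D^+$.*

*Proof of Theorem 1 from Theorem 2 and Proposition 5.* Delete the $2k$ terminals and call the remaining digraph $D$. Let $A_i$ be the set of out-neighbours of $x_i$ in $D$, and $B_i$ the set of in-neighbours of $y_i$ in $D$. This instance is $(1+\varepsilon)k$-good, and it suffices to show that it is linkable.

If $|D|\ge(3+\varepsilon)k$, apply Theorem 2. Otherwise, note that an arc from a vertex of $D$ to $y_j$ corresponds to an arc to $z_j$. So every vertex of $D$ has out-degree in $D^+$ at least
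$$(3+\varepsilon)k-k\ \ge\ |D|/3+(1+\varepsilon/2)k.$$
The same holds for in-degrees. Apply Proposition 5(b) with $\varepsilon/2$ and $K=4$. ∎

## 3. The structure of critical arcs

An arc $e$ of a $k$-strong digraph $G$ is *critical* if $G-e$ is not $k$-strong. The claim in the next proof is an uncrossing argument in the style of Mader [8]. For general digraphs it would give two arcs per vertex. We need the stronger bound of one.

**Lemma 6.** *Let $G$ be a $k$-strong digraph on $n$ vertices and let $F$ be a set of critical arcs. Suppose that $T=G-F$ has minimum in-degree and out-degree at least $k$, and that either*

*(a) every vertex is non-adjacent in $T$ to at most $\gamma$ other vertices, and $n\ge3k+2\gamma$; or*

*(b) every end of an arc of $F$ has in-degree and out-degree at least $(n+2k)/3$ in $T$.*

*Then each arc of $F$ can be assigned to one of its ends so that no vertex receives two arcs.*

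*Proof.* For $e\in F$, an *$e$-cut* is a cut of order $k-1$ whose only crossing arc in $G$ is $e$. One exists by criticality and (1). Every $e$-cut has $|L|+|R|=n-k+1$.

**Claim.** *Let $e_1=uv_1$ and $e_2=uv_2$ be distinct arcs of $F$, and let $C_i$ be an $e_i$-cut. Then $R_1\cap R_2=\varnothing$, and $|L_i|>|R_i|$ for at least one $i$.*

Only $e_1$ and $e_2$ can cross $C_\wedge$ or $C_\vee$. Suppose $|S_\wedge|\le k-2$. Since $u$ has at least $k$ out-neighbours in $T$, we have $L_1\cap L_2\ne\{u\}$. Moving $u$ into $S_\wedge$ then gives a separation of order at most $k-1$, which is impossible. Hence $|S_\wedge|\ge k-1$, and $|S_\vee|\le k-1$ by (2).

As $e_1$ does not cross $C_2$, we have $v_1\notin R_2$. Similarly $v_2\notin R_1$. So no arc crosses $C_\vee$, and therefore $R_1\cap R_2=\varnothing$. It follows that
$$|L_1|+|L_2|>|L_1\cup L_2|=n-|S_\vee|\ge n-k+1.$$
This proves the claim. The symmetric statement holds for two arcs with a common head.

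*Case (b).* Put $d=(n+2k)/3$. In the situation of the claim, the in-degree of $v_i$ in $T$ gives $|R_i|>d-k$. The vertex $u$ has no out-neighbour in $T$ in the disjoint sets $R_1,R_2$. Thus $n>d+2(d-k)=n$, a contradiction. So the arcs of $F$ have distinct tails, and we assign each to its tail.

*Case (a).* Assign $e$ to its tail if some $e$-cut has $|L|\le|R|$, and to its head otherwise. By the claim and its symmetric version, no vertex receives two outgoing arcs or two incoming arcs.

Suppose $u$ receives an outgoing arc $e_1$ and an incoming arc $e_2$. Choose $e_i$-cuts $C_i$ with $|L_1|\le|R_1|$ and $|L_2|>|R_2|$. Since $u\in L_1\cap R_2$, no vertex of $R_1\cap L_2$ is adjacent to $u$ in $T$. Thus $|R_1\cap L_2|\le\gamma$. On the other hand,
$$|R_1|,\ |L_2|\ \ge\ (n-k+1)/2\ >\ k-1+\gamma .$$
It follows that $L_1\cap L_2$ and $R_1\cap R_2$ are nonempty, so $C_\wedge$ and $C_\vee$ are proper.

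The arc $e_1$ cannot cross $C_\wedge$, because $u\notin L_2$. The arc $e_2$ cannot cross $C_\vee$, because $u\notin R_1$. By (1) and (2), both cuts have order $k-1$, and $C_\wedge$ is an $e_2$-cut. But
$$|L_1\cap L_2|\le|L_1|\le|R_1|\le|R_1\cup R_2|,$$
so $e_2$ was assigned to its tail. This is a contradiction. ∎

The conclusion implies that each component of the undirected multigraph $(V(G),F)$ has at most one cycle. Consequently, for every positive integer $b$:

> **(3)** One can delete at most $2n/b$ vertices from $(V(G),F)$ so that every remaining component has at most $b$ vertices.

Indeed, first delete a vertex from the cycle, if there is one, of each component with more than $b$ vertices. Then root the remaining trees and repeatedly delete a lowest vertex whose subtree has more than $b$ vertices. Each stage deletes at most $n/b$ vertices.

## 4. Proof of Proposition 5

We first show that weight can be spread over the regular part of a digraph.

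**Lemma 7.** *Let $T$ be given by the regularity lemma. There is $c=c(\xi)>0$ with the following property. Let $M$ be a set of arcs of $T$ with distinct tails and distinct heads. Then the arcs of $T$ from tails of $M$ to heads of $M$ can be given weights in $[0,1/(cN)]$ so that the total weight is at least $|M|-2\xi N$, at most $1$ leaves each tail, and at most $1$ enters each head.*

*Proof.* Let $a_{ij}$ count the arcs of $M$ from $V_i$ to $V_j$. View the support of this matrix as a bipartite graph. If it contains a cycle, alternately increase and decrease the entries on the cycle until one vanishes. Repeating this gives a nonnegative integer matrix $(a'_{ij})$ with the same row and column sums. Its support lies within the original support and has fewer than $2t$ entries.

Partition the tails in $V_i$ into sets $P_{ij}$, and the heads in $V_j$ into sets $Q_{ij}$, with $|P_{ij}|=|Q_{ij}|=a'_{ij}$. Let $h=\lceil\xi^2|V_1|\rceil$. Then $h\ge cN$ for a suitable $c=c(\xi)>0$.

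For each nonzero entry, choose a maximal set of arcs of $T$ from $P_{ij}$ to $Q_{ij}$ with maximum degree at most $h$. Let $P\subseteq P_{ij}$ and $Q\subseteq Q_{ij}$ be the vertices of degree less than $h$. If both sets had more than $\xi|V_1|$ vertices, there would be at least $\xi|P||Q|>(h-1)|P|$ arcs from $P$ to $Q$, and one could be added. So at least $h(a'_{ij}-\xi|V_1|)$ arcs were chosen.

Give every chosen arc weight $1/h$. The total is at least $|M|-2t\xi|V_1|\ge|M|-2\xi N$. ∎

**Lemma 8.** *Fix $\varepsilon,\eta>0$ and $K\ge1$, and let $k$ be sufficiently large. Under the hypotheses of Proposition 5, there are disjoint $A_i$–$B_i$ paths for at least $(1-\eta)k$ distinct indices $i$.*

*Proof.* Let $G_0=D$ in case (a) and $G_0=D^+$ in case (b). Put $N=|G_0|$, so $k\le N\le(K+1)k$. Choose constants $b,r$ large and then $\xi,\theta>0$ small, so that
$$17\xi(K+1)\le\varepsilon,\qquad (K+1)\Big(\frac2b+\frac1r+2\xi+2^b\theta\Big)\le\frac\eta4. \tag{4}$$
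Asymptotic notation refers to $k\to\infty$ with these constants fixed.

**Step 1: blocks.** Apply the regularity lemma to $G_0$ to obtain $T$. All in-degrees and out-degrees of $T$ are at least $k$.

Adding to $T$ all arcs of $D$ with both ends in $V(T)$ makes it $k$-strong. Indeed, $D$ remains $k$-strong after losing at most $\xi N$ vertices, and each $z_j\in V(T)$ has at least $k$ in-neighbours and $k$ out-neighbours in $T$, all of which belong to $D$. Let $F$ be a minimal set of such arcs for which $G=T+F$ is $k$-strong. Every arc of $F$ is critical in $G$, and none is incident with any $z_j$.

Lemma 6 applies. In case (a), take $\gamma=8\xi N$ and use (4). In case (b), use $(|G|+2k)/3\le|D|/3+k$. By (3), there is a set $Z_0$ of at most $2N/b$ vertices such that every component of $(V(G),F)-Z_0$ has at most $b$ vertices. Call these components *blocks*.

**Step 2: routes.** Fix $i\in[k]$. Both $A_i$ and $B_i$ have at least $k$ vertices in $G$. Take $k$ disjoint $A_i$–$B_i$ paths in $G$, and discard those meeting $Z_0$. Let $M_i$ be the set of arcs of $T$ on the remaining paths.

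Deleting $M_i$ breaks these paths into a family $\mathcal S_i$ of disjoint *segments*, each contained in a block. A segment is *initial* if it is first on its path, and *final* if it is last. It may be both. The tails of $M_i$ are the last vertices of the non-final segments, and its heads are the first vertices of the non-initial segments.

Apply Lemma 7 to $M_i$. For $\sigma,\tau\in\mathcal S_i$, let $\omega(\sigma,\tau)$ be the weight of the arc from the last vertex of $\sigma$ to the first vertex of $\tau$, or zero if there is no such weighted arc.

Put unit mass on each initial segment. At each step, a proportion $\omega(\sigma,\tau)$ of the mass at $\sigma$ moves to $\tau$. Mass at a final segment stops, and mass not passed on from a non-final segment is lost.

Initial segments receive no further mass, and $\sum_\sigma\omega(\sigma,\tau)\le1$ for every $\tau$. By induction on the number of steps, the total mass visiting any segment, counted with multiplicity, is at most $1$. This has three consequences.

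- The total mass lost is at most $|M_i|-\sum_{\sigma,\tau}\omega(\sigma,\tau)\le2\xi N$.
- The mass making more than $r$ visits is at most $N/r$.
- For any $\sigma,\tau$, possibly equal, the mass that visits $\sigma$ and then visits $\tau$ within the next $r$ steps is at most $r/(cN)$. This is because every transition proportion is at most $1/(cN)$.

An *$i$-route* is a trajectory of positive mass that ends at a final segment and consists of at most $r$ segments, all in different blocks. It forms an $A_i$–$B_i$ path in $G$. Write $w(P)$ for the mass of a route $P$. Routes for different indices $i$ are regarded as different objects.

At most $bN$ ordered pairs of segments in $\mathcal S_i$ share a block. So the total mass $\mu_i$ of the $i$-routes satisfies
$$k-\frac{2N}{b}-2\xi N-\frac Nr-\frac{br}{c}\ \le\ \mu_i\ \le\ k. \tag{5}$$
Moreover:

> **(6)** The $i$-routes using a given segment have total mass at most $1$. Those using two given segments have total mass at most $2r/(cN)$.

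**Step 3: labels.** We give each $i$-route $P$ a *label* $j$ such that $D$ has an $A_j$–$B_j$ path with all its vertices in $P$.

Suppose first that $P$ contains consecutive vertices $u,z_j,v$ for which $uv$ is not an arc of $D$. Then $u\in B_j$ and $v\in A_j$. Since $D$ is semicomplete, $vu$ is an arc, and it is an $A_j$–$B_j$ path. Choose one such $j$ as the label.

Otherwise every $z_j$ on $P$ can be bypassed by an arc of $D$, and we give $P$ the label $i$. In case (a), this always happens.

Let $\nu_{ij}$ be the total mass of the $i$-routes with label $j$. For $j\ne i$, all these routes use the segment $\{z_j\}$, so $\nu_{ij}\le1$. Hence there is a Markov chain on $[k]$ that moves from $i$ to $j\ne i$ with probability $(1-\nu_{ij})/k$ and otherwise stays at $i$. Let $(q_i)$ be a stationary distribution. Then
$$q_j\sum_{l\ne j}(1-\nu_{jl})=\sum_{i\ne j}q_i(1-\nu_{ij}).$$
Using $\sum_l\nu_{jl}=\mu_j$ and $\sum_iq_i=1$, this rearranges to
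$$\sum_iq_i\nu_{ij}=1-q_j(k-\mu_j)\le1. \tag{7}$$

Give each $i$-route the weight $g(P)=q_iw(P)$. The total weight is $\sum_iq_i\mu_i$, and by (7) each label carries weight at most $1$.

From now on, identify segments with their vertex sets, and call a segment *real* if it lies in $V(D)$. There are at most $2^bN$ real segments altogether. For each one, put
$$p_\sigma=\sum_{i:\,\sigma\in\mathcal S_i}q_i.$$
By (6), the routes using $\sigma$ have $g$-weight at most $p_\sigma$.

Discard all routes that use a real segment with $p_\sigma<\theta$, and all routes whose label $j$ has $q_j>k^{-1/2}$. This removes weight at most $2^b\theta N+\sqrt k$. By (4) and (5), the remaining weight is at least $(1-\eta/3)k$.

Form a hypergraph whose vertices are the labels and the real segments with $p_\sigma\ge\theta$. Each remaining route gives an edge consisting of its label and its real segments. Edges have size at most $r+1$. Furthermore:

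> **(8)** The edges containing any two given hypergraph vertices have total $g$-weight at most $\zeta:=k^{-1/2}+2r/(cN)=o(1)$.

For two segments, this follows from (6). Two labels never share an edge. For a label $j$ and a segment $\sigma$, the remaining $j$-routes contribute at most $k^{-1/2}$. Every other contributing route uses both $\{z_j\}$ and $\sigma$, so these contribute at most $2r/(cN)$ by (6).

**Step 4: rounding.** Different segments may overlap, so we now select a disjoint family. Independently for each block, choose an index $i$ with probability $q_i$, and declare the members of $\mathcal S_i$ in that block *active*. Active segments are pairwise disjoint, and $\sigma$ is active with probability $p_\sigma$. Define
$$g'(P)=g(P)\prod_{\sigma}\frac{\mathbf 1[\sigma\text{ is active}]}{p_\sigma},$$
where the product is over the real segments of $P$. These lie in different blocks, so $\mathbb E g'(P)=g(P)$. Also $g'(P)\le\theta^{-r}g(P)$.

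For a hypergraph vertex $a$, let $\Lambda_a$ be the total $g'$-weight at $a$. If $a$ is a segment, condition on its being active, since otherwise $\Lambda_a=0$. For both labels and segments, the mean of $\Lambda_a$ is then at most $1$.

Two terms $g'(P),g'(P')$ of $\Lambda_a$ are independent unless $P$ and $P'$ have real segments other than $a$ in a common block. For fixed $P$, the routes $P'$ of this kind have total $g$-weight at most $r2^b\zeta$, by (8). Hence the variance of $\Lambda_a$ is at most $\theta^{-2r}r2^b\zeta=o(1)$. It follows that $\mathbb E(\Lambda_a-1)^+=o(1)$, uniformly in $a$, and this remains true without the conditioning.

The hypergraph has $O(k)$ vertices. So some outcome satisfies
$$\sum_Pg'(P)-\sum_a(\Lambda_a-1)^+\ge(1-\eta/2)k.$$
Fix such an outcome. At each vertex in turn, reduce the incident weights until they sum to at most $1$. We obtain a fractional matching of weight at least $(1-\eta/2)k$ that uses only active segments. Any two vertices share weight at most $\theta^{-r}\zeta=o(1)$.

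Kahn's theorem, applied to the edges of positive weight, gives a matching of size at least $(1-\eta)k$. The corresponding routes have different labels and share no vertex of $D$. By the definition of the labels, they contain the required paths. ∎

The remaining pairs are linked through a random reservoir, as in the sampling trick of Munhá Correia, Pokrovskiy and Sudakov [10].

*Proof of Proposition 5.* For each $i$, take $k$ disjoint $A_i$–$B_i$ paths in $D$. At least $k/2$ of them have at most $2K$ vertices. Call these *short*.

Put each vertex of $D$ into a set $Z$ independently with probability $\rho=\varepsilon/(4K)$, and let $\beta=\rho^{2K}/4$. By Chernoff's inequality, there is an outcome in which $|Z|\le\varepsilon k/2$ and $Z$ contains at least $\beta k$ of the short paths for every $i$.

Delete $Z$ from $D$ and from all the sets $A_i,B_i$. The resulting instance satisfies the hypotheses with $\varepsilon/2$. Apply Lemma 8 with $\eta=\beta/(3K)$. Now link the remaining pairs greedily by short paths inside $Z$. At most $2K\eta k<\beta k$ vertices of $Z$ are ever used, so a suitable path is always available. ∎

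## 5. Three lemmas for large digraphs

The first lemma removes a vertex without losing any connectivity.

**Lemma 9.** *Let $u$ be a vertex of an $m$-strong semicomplete digraph $D$. Suppose every in-neighbour of $u$ has out-degree at least $2m$, and every out-neighbour of $u$ has in-degree at least $2m$. Then $u$ has an out-neighbour $v$ such that deleting $u$ and adding all missing arcs from $N^-(u)\setminus\{v\}$ to $v$ leaves an $m$-strong digraph.*

*Proof.* Let $\mathcal C$ be the family of separations $(L,S,R)$ of order $m$ with $u\in S$. In each of them, $u$ has an in-neighbour in $L$ and an out-neighbour in $R$, since otherwise $u$ could be moved out of $S$. The degree assumptions therefore give $|L|,|R|>m$.

Take two members of $\mathcal C$. There is no arc in either direction between $L_1\cap R_2$ and $L_2\cap R_1$. So one of these sets is empty, say the first. Then $L_1\subseteq L_2\cup S_2$ and $R_2\subseteq R_1\cup S_1$, so $L_1\cap L_2$ and $R_1\cap R_2$ are nonempty. The meet and join are thus separations, and by (2) both belong to $\mathcal C$.

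If $\mathcal C$ is nonempty, the join of all its members belongs to $\mathcal C$. Hence some out-neighbour $v$ of $u$ lies in $R$ for every member of $\mathcal C$. If $\mathcal C$ is empty, let $v$ be any out-neighbour.

The new digraph has at least $2m\ge m+1$ vertices. Suppose it has a separation $(L,S,R)$ of order less than $m$. Then $(L,S\cup\{u\},R)\in\mathcal C$. So $v\in R$, and $u$ has an in-neighbour $w\in L$. The arc $wv$ crosses the separation, a contradiction. ∎

We call this operation *contracting $u$*. It preserves semicompleteness. A family of disjoint paths in the new digraph uses at most one new arc $wv$, and we can replace that arc by the path $wuv$. So disjoint paths lift to disjoint paths in $D$ with the same ends.

At most $4m$ vertices have out-degree less than $2m$, and likewise for in-degree. Therefore:

> **(9)** In an $m$-strong semicomplete digraph, all but at most $16m^2$ vertices satisfy the hypothesis of Lemma 9.

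**Lemma 10.** *A semicomplete digraph on $n<(32/27)^t$ vertices has a set $H$ of at most $3t$ vertices such that every vertex outside $H$ has at least $t$ out-neighbours in $H$. The same holds for in-neighbours.*

*Proof.* Build $H$ greedily. Give each $v\notin H$ weight $2^{-|N^+(v)\cap H|}$, and let $\Phi$ be the total weight. By semicompleteness and weighted averaging, some $v\notin H$ has, together with its in-neighbours outside $H$, weight at least $\Phi/2$. Adding $v$ to $H$ multiplies $\Phi$ by at most $3/4$. After $3t$ steps, or when no vertices remain, we have $\Phi\le n(27/64)^t<2^{-t}$. ∎

The next lemma shows that deleting $O(m)$ well-spread random vertices costs little connectivity. The use of a degree ordering to locate separations follows Pilipczuk [11].

**Lemma 11.** *For every $\alpha\in(0,1)$ there is an integer $\Delta$ such that the following holds for all large $m$. Let $D$ be an $m$-strong semicomplete digraph on $n\le m^3$ vertices. Let $\mathcal A$ be a family of at most $2m$ vertex sets of size $m$. Let $U$ be a random vertex set satisfying $\mathbb P(Q\subseteq U)\le\Delta^{-|Q|}$ for every $Q$. Then, with probability at least $0.9$:*

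- *$|A\cap U|\le\alpha m$ for every $A\in\mathcal A$; and*
- *$D-U'$ is $(1-\alpha)m$-strong for every $U'\subseteq U$ with $|U'|\le26m$.*

*Proof.* Put $s=27m$. We first construct a family $\mathcal J$ of at most $n^33^{5s}$ sets, each of size at most $2m$, with the following property:

> **(10)** For every separation $(L,S,R)$ of $D$ of order at most $s$, some $J\in\mathcal J$ satisfies $|J\cap S|\ge m$.

Fix a spanning tournament of $D$ with out-degree function $d$. List the vertices as $v_1,\dots,v_n$ in nondecreasing order of $d$. Consider a separation as in (10), and put $\ell=|L|$. In the tournament, all arcs between $L$ and $R$ go from $R$ to $L$. Hence $d<\ell+s$ on $L$, and $d\ge\ell$ on $R$.

A vertex of $R$ with $d<\ell+s$ has fewer than $s$ tournament out-neighbours in $R$, so there are at most $2s$ such vertices. Thus at most $\ell+3s$ vertices have $d<\ell+s$, and $L$ lies among the first $\ell+3s$ vertices.

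Similarly, a vertex of $L$ with $d\ge\ell$ has fewer than $s$ tournament in-neighbours in $L$, so there are at most $2s$ such vertices. Thus at least $\ell-2s$ vertices have $d<\ell$, and $R$ avoids the first $\ell-2s$ vertices.

Consequently the sets
$$L^*=L\cup\{v_j:j\le\ell-2s\},\qquad R^*=R\cup\{v_j:j>\ell+3s\}$$
are disjoint. They are determined by $\ell$ and by their intersections with at most $5s$ consecutive vertices. So there are at most $n3^{5s}$ possible pairs $(L^*,R^*)$.

For each possible pair and each $a\in L^*$ and $b\in R^*$, fix $m$ internally disjoint paths from $a$ to $b$. From each path choose either a vertex outside $L^*\cup R^*$ or both ends of an arc from $L^*$ to $R^*$. Put the set of chosen vertices into $\mathcal J$.

To check (10), take $a\in L$ and $b\in R$. Every vertex outside $L^*\cup R^*$ lies in $S$, and every arc from $L^*$ to $R^*$ has an end in $S$. Since $a,b\notin S$, the $m$ paths contribute distinct vertices of $S$.

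Now add to $\mathcal J$ the members of $\mathcal A$ and one arbitrary set of $m+1$ vertices. For each $J\in\mathcal J$,
$$\mathbb P(|J\cap U|>\alpha m)\le4^m\Delta^{-\alpha m}.$$
Since $|\mathcal J|=2^{O(m)}$, a large enough $\Delta$ ensures that, with probability at least $0.9$, none of these events occurs.

In that case $D-U'$ has at least $(1-\alpha)m+1$ vertices. If $(L,S,R)$ is a separation of $D-U'$ with $|S|\le m$, then (10), applied to $(L,S\cup U',R)$, gives $|S|\ge m-\alpha m$. ∎

## 6. Proof of Theorem 2

Put $m=\lceil(1+\varepsilon)k\rceil$ and $m'=\lceil(1+\varepsilon/2)k\rceil$. For large $k$ we have $m'<m$. Shrink every $A_i$ and $B_i$ to size $m$.

If $|D|\le12m$, apply Proposition 5(a). Otherwise, by (9), we may repeatedly contract vertices outside $\bigcup_i(A_i\cup B_i)$ and so assume that
$$12m<|D|\le18m^2 .$$

Apply Lemma 10 in both directions with $t=2m$, and add vertices if necessary. This gives a set $H_0$ of exactly $12m$ vertices such that every vertex outside $H_0$ has at least $2m$ out-neighbours and at least $2m$ in-neighbours in $H_0$. Let $\Delta$ be given by Lemma 11 for $\alpha=\varepsilon/4$.

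**Choosing private vertices.** Consider the following list of at most $26m$ sets, which we call *requests*:
$$N^+(v)\setminus H_0,\quad N^-(v)\setminus H_0\quad(v\in H_0);\qquad A_i\setminus H_0,\quad B_i\setminus H_0\quad(i\in[k]).$$
Process the requests in turn. If a request contains at least $\Delta$ vertices not yet taken, it takes $\Delta$ of them and is called *served*. Otherwise it takes all its vertices that are not yet taken. Let $H_1$ be the set of taken vertices. Then $|H_1|\le26\Delta m$, and every unserved request is a subset of $H_1$.

For each served request, independently choose a uniformly random *private vertex* from the $\Delta$ vertices it took. Let $U$ be the set of private vertices, so $|U|\le26m$. By Lemma 11, we can fix an outcome in which $D-U$ is $m'$-strong and all the sets $A_i\setminus U$ and $B_i\setminus U$ have size at least $m'$.

**A new instance.** Delete $U$ from $D$ and from all the sets $A_i,B_i$. For each served request, with private vertex $u$, make the following change. Neighbourhoods here are taken in $D$.

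- For the request $N^+(v)\setminus H_0$, add all missing arcs from $v$ to $(N^+(u)\cap H_0)\setminus\{v\}$.
- For the request $N^-(v)\setminus H_0$, add all missing arcs from $(N^-(u)\cap H_0)\setminus\{v\}$ to $v$.
- For the request $A_i\setminus H_0$, replace $A_i$ by $N^+(u)\cap H_0$.
- For the request $B_i\setminus H_0$, replace $B_i$ by $N^-(u)\cap H_0$.

The new instance is $m'$-good. If it is linkable, then so is the old one. Indeed, replace each new arc used by a path through the corresponding private vertex, and add the private vertex at the start or end of a path whose set was replaced. No private vertex is used twice, because disjoint paths use at most one arc leaving each vertex and at most one arc entering it.

**Contracting to linear size.** Put $H=(H_0\cup H_1)\setminus U$. All the sets $A_i,B_i$ of the new instance lie in $H$. Its digraph has the following property:

> **(11)** Every vertex with an out-neighbour outside $H$ has at least $2m'$ out-neighbours in $H$. The same holds for in-neighbours.

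For vertices outside $H_0$, this follows from the choice of $H_0$. For $v\in H_0$, a served request supplies at least $2m-1\ge2m'$ neighbours in $H_0$ in the relevant direction. If the request is unserved, all neighbours in that direction lie in $H$.

By (11), any vertex $u\notin H$ can be contracted, using Lemma 9 with $m'$. The contraction preserves (11). Indeed, the tail of any new arc had $u$ as an out-neighbour, so it already has $2m'$ out-neighbours in $H$. Likewise its head already has $2m'$ in-neighbours in $H$.

Contract all vertices outside $H$, one at a time. We obtain an $m'$-good instance on $H$, where
$$12m\le|H|\le(12+26\Delta)m .$$
It is linkable by Proposition 5(a) with $\varepsilon/2$. Lifting the paths proves Theorem 2, and hence Theorem 1. ∎

## 7. Proof of Theorem 3

By the bound $7k^2+36k$ of Zhou and Yan [16], finitely many values of $k$ can be covered by increasing $K$. So assume that $k$ is large. Put $m=\lceil(2+\varepsilon)k\rceil$, take $\Delta$ from Lemma 11 with $\alpha=\varepsilon/3$, and let $K=31\Delta+2$.

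Let $X=\{x_1,\dots,x_k\}$ and $Y=\{y_1,\dots,y_k\}$ be the terminals in the given digraph $D$. Mark the terminals and $Kk$ out-neighbours of each $x_i$. By (9), we can contract unmarked vertices until $|D|\le m^3$. Each $x_i$ still has out-degree at least $Kk$, which is the only degree assumption we use.

Apply Lemma 10 to $D-(X\cup Y)$ with $t=10\Delta k$, obtaining a set $H$ of size at most $30\Delta k$. Each $x_i$ has at least $\Delta k$ out-neighbours outside $H\cup X\cup Y$. Choose disjoint sets of $\Delta$ such out-neighbours, one set for each $x_i$, and choose $u_i$ uniformly from the $i$th set. Put each vertex of $H$ into a set $U_0$ with probability $1/\Delta$. Make all random choices independently, and let $U=U_0\cup\{u_1,\dots,u_k\}$.

By Chernoff's inequality and Lemma 11, there is an outcome with the following properties:

- $|U|\le32k\le26m$;
- each $u_i$ has at least $9k$ out-neighbours in $U_0$;
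- $D-U'$ is $2k$-strong for every $U'\subseteq U$.

As in [14], we use vertices of small out-degree as targets. Fix a spanning tournament $T$ of $D[U_0]$, and let $W$ consist of $k$ vertices of smallest out-degree in $T$. The digraph $D-(U\setminus W)-X$ is $k$-strong, so it contains $k$ disjoint $W$–$Y$ paths. Let $w_i$ be the start of the path ending at $y_i$. These paths meet $U$ only in their starting vertices.

It remains to join each $u_i$ to $w_i$ disjointly. We do so in turn, using at most two further vertices of $U_0\setminus W$ each time. At step $i$, let $Q$ consist of $W$ and the vertices of $U_0$ already used, so $|Q|\le3k$. Let $A$ be the set of out-neighbours of $u_i$ in $U_0\setminus Q$, so $|A|\ge6k$.

Suppose $T$ has no path of length at most two from $A$ to $w_i$ that meets $Q$ only in $w_i$. Then $A\subseteq N_T^+(w_i)$, and $N_T^+(a)\subseteq N_T^+(w_i)\cup Q$ for every $a\in A$. Choose $a\in A$ with at least $(|A|-1)/2$ in-neighbours in $T[A]$. Neither these vertices nor $a$ itself lie in $N_T^+(a)$. Hence
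$$d_T^+(a)\le d_T^+(w_i)+|Q|-\frac{|A|+1}{2}<d_T^+(w_i).$$
This contradicts the choice of $W$. So the required path exists at every step. Adding the arcs $x_iu_i$ and the $W$–$Y$ paths completes the linkage. ∎

## 8. What remains open

Theorem 1 is asymptotic, and its use of the regularity lemma makes the threshold on $k$ very large. It is natural to ask whether $f(k)=3k+O(1)$.

The digraphs in Proposition 4 contain 2-cycles, so we do not claim that the constant $3$ is optimal for tournaments. For them, Theorem 1 and the construction in [4] give
$$2.5k-O(1)\le f_{\rm tour}(k)\le(3+o(1))k .$$
We also do not know whether the lower bound on $|D|$ in Theorem 2 is needed.
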